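\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{A note on integral splittings of the motives of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guletski\u{\i} conjectured that the transcendental motive of a smooth projective surface is indecomposable with integral coefficients. We disprove this conjecture. First, the reduced integral Chow motives of any finite set of complex surfaces occur as complementary summands in the motive of a single connected surface. Second, the conjecture still fails when the projectors are required to be symmetric: it fails for the Fermat sextic, and for a family of simply connected surfaces in which each of the two summands has four moduli.
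\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a \emph{surface} we mean a smooth connected projective complex surface. Chow groups and Chow motives $M(-)$ have integral coefficients unless a subscript $\bbQ$ is present. Given a surface $S$, let $R(S):=\CH^2(S\times S)$ be its ring of correspondences, with unit $\Delta$ and transposition $\gamma\mapsto\gamma^t$, and let $T(S)\subset H^2(S,\bbZ)/\mathrm{torsion}$ be its transcendental lattice. A point $o\in S$ determines a symmetric idempotent $\pi:=\Delta-o\times S-S\times o$ and a decomposition $M(S)\simeq\bbZ\oplus M^\circ(S)\oplus\bbZ(2)$. We call $M^\circ(S):=(S,\pi)$ the \emph{reduced motive} of $S$.

The proof by Clemens and Griffiths \cite{CG} that cubic threefolds are irrational uses the irreducibility of the Jacobian of a curve as a principally polarized abelian variety. With cubic fourfolds in view, Kulikov \cite{Kul} conjectured that the polarized Hodge structure $T(S)$ is indecomposable as well. Auel, B\"ohning and Graf von Bothmer \cite{ABB} showed that the Fermat sextic is a counterexample. Guletski\u{\i} \cite{Gul} then proposed to replace Hodge structures by integral Chow motives. His \emph{integral indecomposability conjecture} says that $\Delta$ is never the sum of two orthogonal idempotents of $R(S)$ which are both essential, that is, neither torsion, nor numerically trivial, nor supported on $(C\times S)\cup(S\times C)$ for a curve $C$. An idempotent which acts non-trivially on $H^{2,0}(S)$ is essential. So the conjecture predicts a negative answer to the following question.

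\smallskip
\emph{Question: Can $\Delta$ be the sum of two orthogonal idempotents of $R(S)$, each of which acts non-trivially on $H^{2,0}(S)$?}
\smallskip

The answer is yes, and the summands can be prescribed.

\begin{theorem}[Direct sums]\label{thm:sums}
Given surfaces $S_1,\ldots,S_r$, there exists a surface $S$ such that $M^\circ(S_1)\oplus\cdots\oplus M^\circ(S_r)$ is a direct summand of $M(S)$. If all the $S_i$ are simply connected, then $S$ can be chosen simply connected.
\end{theorem}

Taking two K3 surfaces gives a counterexample to the conjecture. Theorem \ref{thm:sums} also identifies what remains of the intended obstruction to rationality. For a smooth cubic fourfold $X$, write $M(X)\simeq \bbZ\oplus\bbZ(1)\oplus M_4(X)\oplus\bbZ(3)\oplus\bbZ(4)$, where the Tate summands are split off by means of a point, a line and a hyperplane section.

\begin{corollary}\label{cor:cubic}
The motive $M_4(X)(-1)$ is a direct summand of the motive of a surface if and only if $\CH_0(X)$ is universally trivial.
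\end{corollary}

The relation between the decomposition of the diagonal of $X$ and finite collections of surfaces goes back to Voisin \cite{Voi} and Shen \cite{Shen}. The point of Corollary \ref{cor:cubic} is that connectedness of the surface imposes no further condition.

The summands in the blow-up formula are orthogonal for the intersection form. One could therefore hope to rescue the conjecture by restricting it to \emph{symmetric} idempotents, which Theorem \ref{thm:sums} does not provide. This amounts to studying the identities
\begin{equation}\label{eq:relations}
e_ie_j=\delta_{ij}e_i,\qquad e_1+\cdots+e_r=\Delta,\qquad e_i^t=e_i.
\end{equation}
Our second result lifts solutions of \eqref{eq:relations} from two-forms to integral correspondences. Let $A_0(S)\subset\CH_0(S)_\bbQ$ be the space of zero-cycles of degree zero.

\begin{theorem}[Symmetric lifting]\label{thm:lifting}
Let $S$ be a simply connected surface, and let $e_1,\ldots,e_r\in R(S)$ satisfy \eqref{eq:relations} as operators on $H^{2,0}(S)$. Assume one of the following:
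\begin{itemize}
\item[(a)] the identities \eqref{eq:relations} also hold as operators on $A_0(S)$;
\item[(b)] the motive $M(S)_\bbQ$ is finite-dimensional in the sense of Kimura \cite{Kim}.
\end{itemize}
Then there exist a blow-up $\widetilde S$ of $S$ at finitely many points and elements $p_1,\ldots,p_r$ which satisfy \eqref{eq:relations} in the ring $R(\widetilde S)$, with $p_i$ acting on $H^{2,0}(\widetilde S)=H^{2,0}(S)$ as $e_i$. One can take $\widetilde S=S$ if the intersection form is even, $\rho(S)=h^{1,1}(S)$, and $b^-\geq b^+$.
\end{theorem}

We apply Theorem \ref{thm:lifting} to two examples. Both rest on the fact that the function $2+z+z^{-1}$ vanishes at $z=-1$ and equals $1$ at the primitive cube roots of unity.

\subsection*{The Fermat sextic}
Let $F\subset\bbP^3$ be the surface $x_0^6+x_1^6+x_2^6+x_3^6=0$.

\begin{theorem}\label{thm:Fermat}
The diagonal of $F$ is the sum of four pairwise orthogonal symmetric idempotents of $R(F)$, whose ranks on $H^{2,0}(F)$ are $2$, $2$, $2$ and $4$.
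\end{theorem}

\subsection*{A family of elliptic surfaces}
The Hodge structure $T(F)$ has no $(1,1)$-part and is therefore rigid. Symmetric splittings also occur in families. Let $\mathcal U\subset\bbC^6$ be the set of pairs of polynomials $(A,B)$, with $\deg A\leq1$ and $\deg B\leq3$, such that $4sA(s)^3+27B(s)^2$ has six distinct non-zero roots. This set is open and non-empty. Consider the elliptic surface over $\bbP^1$ given by
\[
S_{A,B}\colon\quad y^2=x^3+t^2A(t^6)\,x+B(t^6).
\]
It is simply connected and has $p_g=2$. The torus $(\bbC^\times)^2$ acts on $\mathcal U$ by rescaling $t$ and $(x,y)$.

\begin{theorem}\label{thm:elliptic}
For every $(A,B)\in\mathcal U$, the diagonal of some blow-up of $S_{A,B}$ is the sum of two orthogonal symmetric integral idempotents $p_1$ and $p_2$, both of rank $1$ on $H^{2,0}$. Each of the Hodge structures $T_i:=p_iT(S_{A,B})$ has four moduli: a given isomorphism class of $T_{i,\bbQ}$ occurs on at most countably many $(\bbC^\times)^2$-orbits in $\mathcal U$.
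\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The orthogonal decomposability of the lattice $T(F)$ is due to \cite{ABB}. Theorem \ref{thm:Fermat} shows that such a decomposition is induced by integral cycles, extends to the unimodular lattice $H^2(F,\bbZ)$, and lifts modulo rational equivalence. It contradicts the assertion in \cite{Gul} that the transcendental motive of $F$ is integrally indecomposable.
\item[(ii)] The irrationality of the very general cubic fourfold has been obtained, by means of quantum cohomology, by Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. We do not decide whether such a fourfold satisfies the conditions of Corollary \ref{cor:cubic}.
\end{itemize}
\end{remark}

\section{Preliminaries}

\subsection{Correspondences}\label{sub:corr}
Motives are covariant, so that
\[
\Hom(M(X)(a),M(Y)(b))=\CH_{\dim X+a-b}(X\times Y).
\]
We write $\varphi_*$ for the graph of a morphism $\varphi$ and $\varphi^*$ for its transpose. If $\widetilde S$ is the blow-up of a surface $S$ at $n$ points, then $M(\widetilde S)\simeq M(S)\oplus\bbZ(1)^{\oplus n}$; see \cite{Man}.

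A correspondence between two surfaces is called \emph{divisorial} if it is a sum of products $C\times C'$ of divisor classes. Such a correspondence factors through a sum of copies of $\bbZ(1)$ and kills zero-cycles. The idempotent $\pi$ kills $[S]$ and $o$. It acts as the identity on $\Pic(S)$, $H^2(S,\bbZ)$ and $A_0(S)$. Since $\pi'\circ(a\times b)\circ\pi=\pi_*a\times\pi'_*b$, we obtain:
\begin{equation}\label{eq:external}
\text{if $\gamma$ is a sum of external products, then $\pi'\gamma\pi$ is divisorial.}
\end{equation}

\subsection{Simply connected surfaces}
If $S$ is simply connected, then $H^*(S,\bbZ)$ is torsion-free and concentrated in even degrees, $H^2(S,\bbZ)$ is unimodular, and $\Pic(S)=\NS(S)=T(S)^\perp$. On $H^2(S,\bbZ)$, the transpose of a correspondence acts as its adjoint. Hence correspondences preserve both $\NS(S)$ and $T(S)$.

\begin{lemma}\label{lem:basic}
Let $S$ be a simply connected surface.
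\begin{itemize}
\item[(i)] A correspondence which kills $H^{2,0}(S)$ kills $T(S)$.
\item[(ii)] If an endomorphism $u$ of $H^2(S,\bbZ)$ and its adjoint both kill $T(S)$, then $u$ is induced by a divisorial element of $R(S)$.
\item[(iii)] The group $R(S)$ is torsion-free.
\item[(iv)] An element $\gamma\in\pi R(S)\pi$ which kills $H^2(S,\bbZ)$ and $A_0(S)$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The image of $T(S)$ is a sub-Hodge structure of $T(S)$ of type $(1,1)$. It lies in $T(S)\cap\NS(S)=0$.

(ii) The bilinear form $(x,y)\mapsto u(x)\cdot y$ descends to the free abelian group $H^2(S,\bbZ)/T(S)$, whose dual is $\NS(S)$ by unimodularity. It is therefore an element of $\NS(S)\otimes\NS(S)$.

(iii) For a smooth projective complex variety $Y$, the Merkurjev--Suslin theorem implies that the torsion subgroup of $\CH^2(Y)$ injects into $H^3(Y,\bbQ/\bbZ)$; see \cite{CTSS}. This group vanishes for $Y=S\times S$.

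(iv) Since $\pi_*o=0$, the correspondence $\gamma$ kills all of $\CH_0(S)_\bbQ$. By Bloch and Srinivas \cite{BS}, a positive multiple $N\gamma$ is supported on $C\times S$ for some curve $C$. For each component $C'$ of the normalization of $C$ we have $\Pic(C'\times S)=\Pic(C')\oplus\Pic(S)$, because $q(S)=0$. So $N\gamma$ is a sum of external products, and it is divisorial by \eqref{eq:external}. As $\Pic(S)\otimes\Pic(S)$ injects into the endomorphisms of $H^2(S,\bbZ)$, we get $N\gamma=0$. We conclude by (iii).
\end{proof}

\subsection{Even lattices}
Recall that an indefinite even unimodular lattice of signature $(l_+,l_-)$ exists if and only if $l_+\equiv l_-\bmod 8$, and that it is then unique. Let $T$ be a non-degenerate even lattice of signature $(t_+,t_-)$. We use two results of Nikulin \cite[Thms.~1.12.4 and 1.14.4]{Nik}.
\begin{itemize}
\item[(N1)] If $l_+\equiv l_-\bmod 8$, $l_\pm\geq t_\pm$, and $l_++l_-\geq2\,\rk\,T$, then $T$ embeds primitively into an even unimodular lattice of signature $(l_+,l_-)$.
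\item[(N2)] If $l_\pm>t_\pm$ and $l_++l_-\geq2\,\rk\,T+2$, then any two primitive embeddings of $T$ into an even unimodular lattice $L$ of signature $(l_+,l_-)$ differ by an isometry of $L$.
\end{itemize}

\section{Proof of Theorem \ref{thm:sums} and Corollary \ref{cor:cubic}}

We construct a complete intersection surface which maps to each $S_i$ in two ways, with coprime degrees.

Let $h$ be an ample class on $S_i$, and write $h^2-1=c_1^2+\cdots+c_4^2$ with integers $c_k$. Blow up six points, with exceptional curves $E_1,\ldots,E_6$, and put $h':=h-\sum_{k\leq4}c_kE_k$. The classes $u:=h'-E_5$ and $v:=h'-E_6$ satisfy $u^2=v^2=0$ and $u\cdot v=1$. Let $Z_{2i-1}$ and $Z_{2i}$ be two copies of this blow-up. Set $m:=2r$ and $Y:=Z_1\times\cdots\times Z_m$, and let $u_j,v_j$ be the pull-backs to $Y$ of the classes $u,v$ on $Z_j$.

Let $N:=\bigoplus_j\NS(Z_j)/\mathrm{torsion}$, viewed as a lattice of numerical divisor classes on $Y$. For $D=(D_1,\ldots,D_{2m-2})\in N^{2m-2}$, consider the intersection numbers
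\[
d_j(D):=D_1\cdots D_{2m-2}\cdot\mathrm{pr}_j^*[\mathrm{pt}],\qquad 1\leq j\leq m.
\]

\begin{lemma}\label{lem:coprime}
There exists a tuple $D$, consisting of classes of external products of very ample line bundles, such that $d_1(D),\ldots,d_m(D)$ are pairwise coprime.
\end{lemma}

\begin{proof}
We first show that, for $j\neq k$, the polynomials $d_j$ and $d_k$ on $N_\bbC^{2m-2}$ have no common factor. They are multilinear in $D_1,\ldots,D_{2m-2}$. So a non-constant common factor $g$ is linear in some $D_s$, and then $d_j/g$ does not involve $D_s$. The polynomial $d_k$ does not involve the $k^{\mathrm{th}}$ component of $D_s$. Hence neither does $g$, nor $d_j=g\cdot(d_j/g)$. This is absurd, because $d_j(D)>0$ when $D_s$ is the pull-back of an ample class on $Z_k$ and the other entries of $D$ are ample. Consequently the set $W:=\bigcup_{j\neq k}\{d_j=d_k=0\}$ has codimension at least $2$.

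Let $D^0$ be the tuple formed by the classes $u_l+u_{l+1}$ and $v_l+v_{l+1}$, for $1\leq l<m$. Since $u_l^2=0$, we have
\[
\prod_{l<m}(u_l+u_{l+1})=\sum_{k=1}^m\prod_{l\neq k}u_l,
\]
and likewise for $v$. Therefore $d_j(D^0)=1$ for all $j$.

A general line through $D^0$ misses $W$, and the tuples of integral ample classes are Zariski dense. So there is a tuple $D^1$ of integral ample classes such that no two of the polynomials $\delta_j(t):=d_j(D^0+tD^1)\in\bbZ[t]$ have a common root. Choose a positive integer $n$ which lies in all the ideals $(\delta_j,\delta_k)\subset\bbZ[t]$ with $j\neq k$. Let $t$ be a large multiple of $n$. A prime dividing both $\delta_j(t)$ and $\delta_k(t)$ divides $n$, whereas $\delta_j(t)\equiv\delta_j(0)=1\bmod n$. Hence $D:=D^0+tD^1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $S'\subset Y$ be the intersection of general divisors of the line bundles given by Lemma \ref{lem:coprime}. It is a smooth connected surface, and it is simply connected if $Y$ is, by the theorems of Bertini and Lefschetz. For $j\in\{2i-1,2i\}$, the composite $\varphi_j\colon S'\to Z_j\to S_i$ has degree $d_j:=d_j(D)$, so that $\varphi_{j*}\varphi_j^*=d_j\Delta$. The class of $S'$ in $\CH_2(Y)$ is a sum of external products. Hence so is $\varphi_{k*}\varphi_j^*=(\varphi_j,\varphi_k)_*[S']$ whenever $j\neq k$.

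Choose integers $\lambda_i,\mu_i$ with $\lambda_id_{2i-1}+\mu_id_{2i}=1$. Write $\pi_i$ for the idempotent $\pi$ of $S_i$, and set
\[
\alpha_i:=(\varphi_{2i-1}^*+\varphi_{2i}^*)\circ\pi_i,\qquad
\beta_i:=\pi_i\circ\big(\lambda_i(\varphi_{2i-1})_*+\mu_i(\varphi_{2i})_*\big).
\]
These define morphisms $\alpha\colon M\to M(S')$ and $\beta\colon M(S')\to M$, where $M:=\bigoplus_iM^\circ(S_i)$. By \eqref{eq:external}, every correspondence $\beta_k\alpha_i-\delta_{ki}\pi_i$ is divisorial. Thus $\mathrm{id}_M-\beta\alpha=\beta'\alpha'$ for some $\alpha'\colon M\to\bbZ(1)^{\oplus n}$ and $\beta'\colon\bbZ(1)^{\oplus n}\to M$. As in \cite[Lem.~2.2]{LSS}, the morphism $(\alpha,\alpha')$ has the retraction $\beta+\beta'$. So $M$ is a direct summand of $M(S')\oplus\bbZ(1)^{\oplus n}$, which is the motive of the blow-up $S$ of $S'$ at $n$ points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
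If $M_4(X)$ is a direct summand of $M(S)(1)$, then its group of zero-cycles vanishes over every field extension. Hence $\CH_0(X)$ is universally trivial.

Conversely, universal triviality gives a decomposition $\Delta_X=X\times o+Z$ in which no component of $Z$ dominates the first factor; see \cite{Voi}. Let $p$ be the symmetric idempotent defining $M_4(X)$. Since $p_*o=0$, we have $p=pZ$, and hence $p=pp^t=pZZ^tp$. Each component of $Z$ has the form $V\circ g^*$, where $g\colon W\to X$ is a resolution of its image in the first factor, and $w:=\dim W\leq3$. So $p$ is a sum of morphisms each of which factors through a morphism
\[
g^*g'_*\colon M(W')\longrightarrow M(W)(4-w).
\]
The latter is a cycle of dimension $e=w+w'-4\leq2$. Resolving its components, we see that it factors through a sum of motives $M(E)(4-w)$, with $E$ smooth and projective of dimension $e$. As $0\leq3-w\leq2-e$, the motive $M(E)(3-w)$ is a direct summand of $M(E\times\bbP^{2-e})$.

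Therefore $M_4(X)(-1)$ is a direct summand of $\bigoplus_iM(S_i)$ for finitely many surfaces $S_i$. Since $\Pic(X)$ is generated by the hyperplane class, we have $\Hom(M_4(X),\bbZ(1))=\Hom(\bbZ(3),M_4(X))=0$. So $M_4(X)(-1)$ is already a direct summand of $\bigoplus_iM^\circ(S_i)$, and Theorem \ref{thm:sums} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:lifting}}

By Lemma \ref{lem:basic}(i), the identities \eqref{eq:relations} hold on $T:=T(S)$. We obtain an orthogonal decomposition $T=T_1\perp\cdots\perp T_r$ into the sub-Hodge structures $T_i:=e_iT$. By the Hodge index theorem, $T_i$ has signature $(2g_i,n_i)$, where $g_i:=\dim T_i^{2,0}$ and $n_i:=\dim T_i^{1,1}$. We first extend this decomposition to the whole second cohomology group.

\begin{proposition}\label{prop:lattice}
There exist a blow-up $\widetilde S$ of $S$ at finitely many points and an orthogonal decomposition $H^2(\widetilde S,\bbZ)=H_1\perp\cdots\perp H_r$ with $T_i\subset H_i$. Under the additional conditions stated at the end of Theorem \ref{thm:lifting}, one can take $\widetilde S=S$.
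\end{proposition}

\begin{proof}
Put $m_i:=2g_i+8\lceil n_i/4\rceil$. We claim that, for a suitable $\widetilde S$, there is an even unimodular sublattice $\Lambda\subset H^2(\widetilde S,\bbZ)$ which contains $T$ and has signature $(2p_g+1,\nu)$ with $\nu\geq1+\sum_im_i$.

Under the additional conditions all the $n_i$ vanish, so that $1+\sum_im_i=b^+\leq b^-$, and we take $\Lambda=H^2(S,\bbZ)$. In general, let $K$ be the canonical class of $S$. Choose an integer $k\geq3+\sum_im_i$ with $k\equiv K^2+1\bmod8$, and a divisor $D$ with $(K+2D)^2\geq k$. Since $(K+2D)^2\equiv K^2\bmod 8$, the positive integer $(K+2D)^2+4-k$ is congruent to $3$ modulo $8$. By Gauss's theorem, it is a sum of three odd squares $a_1^2+a_2^2+a_3^2$. Let $\widetilde S$ be the blow-up of $S$ at $k$ points, with exceptional curves $E_1,\ldots,E_k$, and set
\[
c:=K+2D+a_1E_1+a_2E_2+a_3E_3+E_4+\cdots+E_k.
\]
This divisor class satisfies $c^2=-1$ and $c\equiv K_{\widetilde S}\bmod2$. Hence $\Lambda:=c^\perp$ is unimodular and even, it contains $T$, and $\nu=b^-(S)+k-1$. The claim follows.

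We have $m_i\equiv2g_i\bmod8$ and $m_i\geq2g_i+2n_i$. By (N1), $T_i$ embeds primitively into an even unimodular lattice $L_i$ of signature $(2g_i,m_i)$. The positive integer $\nu-\sum_im_i$ is congruent to $1$ modulo $8$, so there is an even unimodular lattice $L_0$ of signature $(1,\nu-\sum_im_i)$. The lattice $L:=L_0\perp L_1\perp\cdots\perp L_r$ has the same signature as $\Lambda$ and is therefore isometric to it. Both lattices contain $T$ primitively. Moreover, $2p_g+1>\sum_i2g_i$, $\nu>\sum_in_i$, and $\rk\,L\geq2\,\rk\,T+2$. By (N2), there is an isometry $L\to\Lambda$ which is the identity on $T$.

For $i\geq2$, let $H_i$ be the image of $L_i$. Let $H_1$ be the orthogonal complement of $H_2\perp\cdots\perp H_r$ in $H^2(\widetilde S,\bbZ)$. As the $L_i$ are unimodular, this gives the required decomposition.
\end{proof}

Let $b\colon\widetilde S\to S$ be the blow-up. Replacing $S$ by $\widetilde S$ and $e_i$ by $b^*e_ib_*$ preserves the hypotheses of Theorem \ref{thm:lifting}. So we may assume that $\widetilde S=S$.

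Let $P_i$ be the orthogonal projection of $H^2(S,\bbZ)$ onto $H_i$. The endomorphism $P_i-e_i$ and its adjoint $P_i-e_i^t$ both kill $T$. By Lemma \ref{lem:basic}(ii), $P_i-e_i$ is induced by a divisorial correspondence $\beta_i$. Put
\[
q_i:=\pi(e_i+\beta_i)\pi\in\pi R(S)\pi.
\]
Then $q_i$ and $q_i^t$ act on $H^2(S,\bbZ)$ as $P_i$, and on $A_0(S)$ as $e_i$ and $e_i^t$ respectively. It suffices to find pairwise orthogonal symmetric idempotents $p_i$ with sum $\pi$ which act on $H^2(S,\bbZ)$ as $P_i$. Indeed, we can then add the symmetric idempotent $\Delta-\pi$ to $p_1$.

In case (a), the elements $q_iq_j-\delta_{ij}q_i$, $\sum_iq_i-\pi$ and $q_i^t-q_i$ kill both $H^2(S,\bbZ)$ and $A_0(S)$. They vanish by Lemma \ref{lem:basic}(iv), and we take $p_i:=q_i$.

In case (b), an element of $\pi R(S)\pi$ which kills $H^2(S,\bbZ)$ is homologically trivial. It is nilpotent in $R(S)_\bbQ$ by Kimura's theorem \cite[Prop.~7.5]{Kim}, and hence in $R(S)$ by Lemma \ref{lem:basic}(iii). Suppose that $p_1,\ldots,p_{i-1}$ have been constructed, with $i<r$. Put $\varepsilon:=\pi-p_1-\cdots-p_{i-1}$ and $x:=\varepsilon q_iq_i^t\varepsilon$. The element $x$ is symmetric and acts as $P_i$, so $(x-x^2)^n=0$ for some $n\geq 1$. Choose $f\in\bbZ[z]$ with $f\equiv0\bmod z^n$ and $f\equiv1\bmod(1-z)^n$. Then $p_i:=f(x)$ is a symmetric idempotent in $\varepsilon R(S)\varepsilon$ which acts as $P_i$. Finally, set $p_r:=\pi-p_1-\cdots-p_{r-1}$. This proves Theorem \ref{thm:lifting}.\qed

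\section{Proof of Theorems \ref{thm:Fermat} and \ref{thm:elliptic}}

Let $\zeta$ be a primitive sixth root of unity. Given an automorphism $\sigma$ of a surface $S$, consider the symmetric integral correspondence
\[
f_\sigma:=2\Delta+\sigma^*+\sigma_*\in R(S).
\]
It acts as $0$ on the eigenvectors of $\sigma^*$ with eigenvalue $\zeta^3$, and as $1$ on those with eigenvalue $\zeta^2$ or $\zeta^4$.

\begin{proof}[Proof of Theorem \ref{thm:Fermat}]
The surface $F$ is simply connected, with $b^+=21$ and $b^-=85$. Its intersection form is even because $K_F=\mathcal O_F(2)$. We recall two facts from \cite{SK}. First, $F$ is rationally dominated by a product of two curves, so $M(F)_\bbQ$ is finite-dimensional by \cite{Kim}. Second, each character of the group $\mu_6^4/\mu_6$ occurs at most once in the primitive cohomology. These characters take values in $\bbQ(\zeta)$, so the sum of an eigenline and its complex conjugate is defined over $\bbQ$. Hence $H^{2,0}\oplus H^{0,2}$ is defined over $\bbQ$, and $\rho(F)=h^{1,1}(F)$.

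The space $H^{2,0}(F)$ has the basis
\[
\omega_a:=\mathrm{Res}\,\frac{x_0^{a_0-1}x_1^{a_1-1}x_2^{a_2-1}x_3^{a_3-1}\,\Omega}{x_0^6+x_1^6+x_2^6+x_3^6},\qquad a_k\geq1,\quad a_0+a_1+a_2+a_3=6,
\]
where $\Omega$ is the standard generator of $\Omega^3_{\bbP^3}(4)$. Thus $a$ is one of the four permutations of $(3,1,1,1)$ or one of the six permutations of $(2,2,1,1)$.

For $k=1,2,3$, let $\sigma_k$ be the automorphism which multiplies $x_0$ and $x_k$ by $\zeta$, and put $f_k:=f_{\sigma_k}$. These three correspondences commute. We have $\sigma_k^*\omega_a=\zeta^{a_0+a_k}\omega_a$, with $a_0+a_k\in\{2,3,4\}$. So $f_k$ fixes $\omega_a$ if $a_0+a_k$ is even, and kills it otherwise. If $a$ is a permutation of $(3,1,1,1)$, then all three $f_k$ fix $\omega_a$. If $a$ is a permutation of $(2,2,1,1)$, then exactly one does, and each $k$ occurs for two values of $a$. Consequently the symmetric correspondences
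\[
e_k:=f_k-f_1f_2f_3\quad(k=1,2,3),\qquad e_4:=f_1f_2f_3
\]
satisfy \eqref{eq:relations} on $H^{2,0}(F)$, with ranks $2,2,2,4$. Case (b) of Theorem \ref{thm:lifting} applies, and no blow-up is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Write $S:=S_{A,B}$. The elliptic fibration has a section and $36$ nodal fibers, and its $j$-map is non-constant. The forms $\omega:=dt\wedge dx/y$ and $t\omega$ are a basis of $H^{2,0}(S)$. Consider the commuting automorphisms
\[
\sigma(x,y,t):=(\zeta^{-2}x,-y,\zeta t),\qquad \iota(x,y,t):=(x,-y,t).
\]
We have $\sigma^*\omega=\zeta^2\omega$ and $\sigma^*(t\omega)=-t\omega$. Hence $e_1:=f_\sigma$ and $e_2:=\Delta-f_\sigma$ satisfy \eqref{eq:relations} on $H^{2,0}(S)$, and both have rank $1$ there. To apply case (a) of Theorem \ref{thm:lifting}, we must show that $f_\sigma$ is idempotent on $A_0(S)$.

For $g\in\{\sigma,\sigma^2,\sigma^3,\iota\sigma^3\}$, the group $\langle g\rangle$ acts faithfully on the base and preserves the zero section. So $S/\langle g\rangle$ is birational to a relatively minimal elliptic surface $S_g\to\bbP^1$ with a section and a non-constant $j$-map. We have $H^{2,0}(S_g)=H^{2,0}(S)^g$ and $A_0(S_g)\simeq A_0(S)^g$. Counting invariant forms, we find that $S_\sigma$ is rational and that the other three are K3 surfaces.

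Write $A_0(S)=A_+\oplus A_-$, where $\sigma^3$ acts on $A_\pm$ as $\pm1$. Since $S_\sigma$ is rational, $\sigma$ has no non-zero invariants in $A_+$. Thus $1+\sigma+\sigma^2=0$ on $A_+$, and $f_\sigma$ is the identity there. Since $S/\langle\iota\rangle$ is rational, $\iota$ acts on $A_0(S)$ as $-1$. Therefore $A_-\simeq A_0(S_{\iota\sigma^3})$. The two-form of the K3 surface $S_{\iota\sigma^3}$ is $t\omega$, so $\sigma^2$ induces on it a symplectic automorphism of finite order. By a theorem of Huybrechts \cite{Huy}, such an automorphism acts trivially on zero-cycles. Hence $\sigma=\sigma^3=-1$ on $A_-$, and $f_\sigma$ vanishes there. This proves the first assertion.

By Lemma \ref{lem:basic}(i), we have $1+\sigma+\sigma^2=0$ on $T_1$ and $\sigma=-1$ on $T_2$. So $T_{1,\bbQ}\simeq T(S_{\sigma^3})_\bbQ$ and $T_{2,\bbQ}\simeq T(S_{\sigma^2})_\bbQ$. By the Torelli theorem, only countably many K3 surfaces have a given rational transcendental Hodge structure, and each of them has at most countably many elliptic fibrations. It remains to see that each of the fibrations $S_{\sigma^3}$ and $S_{\sigma^2}$ determines the orbit of $(A,B)$ up to finitely many choices.

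Their $j$-maps are $J(u^3)$ and $J(u^2)$ respectively, where $u$ is a coordinate on the base and
\[
J(s):=1728\,\frac{4sA(s)^3}{4sA(s)^3+27B(s)^2}.
\]
This fraction is in lowest terms, because the denominator has simple non-zero roots. Only finitely many automorphisms of $\bbP^1$ preserve a given non-constant rational function. So the fibration determines the subgroup $\mu_3$, respectively $\mu_2$, up to finitely many choices, and with it the coordinate $s$ up to scaling and inversion. Finally, $J$ determines $sA^3$ and $B^2$ up to a common scalar. Only finitely many orbits remain, as required.
\end{proof}

\end{document}
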